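\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Slice regularity from the sign of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

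\begin{abstract}
Ghiloni and Perotti proved that slice regular functions of a quaternionic variable have non-negative Jacobian determinant. We prove a converse. Let $f:\hh\to\hh$ be a smooth map such that $f(x)+xa$ has non-negative Jacobian determinant for every quaternion $a$. Then either $f$ is an entire slice regular function, up to a change of variable $x\mapsto(x-x_0)p$, or $f$ is a holomorphic self-map of $\hh\simeq\cc^2$ for a constant complex structure. The hypothesis mentions no slices and no real axis. We also classify the maps with this property on an arbitrary domain. They are real analytic, they are described by holomorphic functions for an orthogonal complex structure outside a real analytic curve, and near that curve they have the form $g\circ\varphi^{-1}$ with $g$ and $\varphi$ slice regular. As applications, we determine the infinite-dimensional linear spaces of orientation-preserving self-maps of $\hh$ that contain the maps $x\mapsto xa$, and we prove a quaternionic version of Chow's theorem.
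\end{abstract}

\section{Introduction}

Holomorphy in one complex variable can be recognized from orientation alone. If $f$ is a smooth map of the plane and $a\in\cc$, the Jacobian determinant of $f(z)+za$ is $|f_z+a|^2-|f_{\bar z}|^2$. Hence $f$ is holomorphic exactly when all its linear perturbations $f(z)+za$ preserve orientation. This condition is topological, since a smooth map has non-negative Jacobian determinant if and only if all its local Brouwer degrees are non-negative. In geometric terms, it says that the graph of $f$ meets complex lines positively.

Over the quaternions $\hh$, the usual definitions of holomorphy lead to different classes. The existence of a quaternionic derivative is too restrictive, as it allows only the maps $xa+c$. Fueter's generalization of the Cauchy--Riemann equations has a rich theory, but it excludes the identity map; see \cite{Sudbery} for both facts. Gentili and Struppa \cite{GS} introduced a class that contains all convergent power series $\sum_nx^na_n$. They cut $\hh$ into the complex planes through the real axis, and called a function \emph{slice regular} if it is holomorphic on each of these planes. The resulting theory is close to the classical one \cite{book}, and it is linked to twistor geometry and to orthogonal complex structures on $\rr^4$ \cite{GSS}. However, its definition prescribes the slices in advance. It is natural to ask whether some intrinsic property singles this class out.

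The work of Ghiloni and Perotti \cite{GP} suggests a candidate. They showed that a slice regular function $f$ is \emph{orientation-preserving}, that is, $\det(df_x)\geq0$ at every point, and they derived from this fact the quasi-openness of $f$ and the Maximum Modulus Principle. Since $f(x)+xa$ is again slice regular, $f$ satisfies the exact analogue of the planar condition above. We give this condition a name. A $\mathscr{C}^\infty$ map $f:\OO\to\hh$, defined on an open subset $\OO$ of $\hh$, is called \emph{positive} if
\[
x\longmapsto f(x)+xa\quad\text{is orientation-preserving for every $a\in\hh$.}
\]
We write $\PP(\OO)$ for the set of positive maps. Besides slice regular functions, it contains the maps that are holomorphic for the complex structure $L_I$ of left multiplication by a fixed imaginary unit $I$.

Our main result, Theorem \ref{thm:main}, states that on the whole of $\hh$ there are no other examples. \emph{A smooth map $f:\hh\to\hh$ is positive if and only if it is holomorphic for some $L_I$, or it has the form}
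\[
f(x)=\sum_{n\geq0}\big((x-x_0)p\big)^na_n .
\]
In the second case the real axis, the slices and the power series expansion all follow from an inequality. We deduce that a real vector space of smooth orientation-preserving self-maps of $\hh$ which contains the maps $xa$ and has dimension greater than $15$ is part of one of these two function theories. The number $15$ is optimal (Theorem \ref{thm:linear}).

On a general domain there are more positive maps, and we describe all of them locally (Theorem \ref{thm:local}). Every positive map is real analytic. Outside a real analytic curve, it is given by two holomorphic functions for an orthogonal complex structure. Along the curve this structure is singular, and the map has the form $g\circ\varphi^{-1}$ with $g$ and $\varphi$ slice regular. The local description yields a counterpart of Chow's theorem: a compact oriented $4$-dimensional submanifold of $\hh\pp^n$ that meets quaternionic hyperplanes positively is the twistor projection of a complex algebraic surface (Theorem \ref{thm:chow}).

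Let us outline the proof and its relation to earlier work. Positivity forces $df_x$ to commute with some $L_{I(x)}$. The unit $I(x)$ is unique up to sign, except on the set $K_f$ where $df_x$ is quaternionic linear. Away from $K_f$, the graph of $f$ is thus an almost complex submanifold of $\hh^2$ of the kind studied by Alekseevsky and Marchiafava \cite{AM} and by Tsukada \cite{Tsukada}, and $I$ is integrable. The difficulty lies in $K_f$, which a priori is an arbitrary closed set. Liouville theorems for orthogonal complex structures were proved by Wood \cite{Wood} on $\rr^4$, and by Salamon and Viaclovsky \cite{SV} on the complement of a set of zero length, of a line or of a circle. They do not apply here, because $K_f$ can be a surface and $I$ is only defined up to sign. We first prove a Schwarz lemma for positive maps, which implies that $K_f$ has zero capacity. We then show that a suitable multiple of $I$ solves a linear system of finite type whose coefficients extend analytically across $K_f$. Smoothness is used in an essential way in the estimate of $K_f$, and we do not know whether it can be replaced by a weaker regularity assumption.

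Section \ref{sec:prel} collects notation and elementary facts. Section \ref{sec:diff} studies the differential of a positive map, and Section \ref{sec:schwarz} contains the Schwarz lemma and the estimate of $K_f$. The local and the global classifications are proved in Sections \ref{sec:local} and \ref{sec:entire}. Section \ref{sec:chow} treats compact submanifolds of $\hh\pp^n$.

\section{Preliminaries}\label{sec:prel}

We identify $\hh$ with $\rr^4$, with scalar product $\langle\,,\rangle$ and oriented orthonormal basis $(e_0,e_1,e_2,e_3)=(1,i,j,k)$. We write $\im\hh$ for the space of imaginary quaternions, $\times$ for its cross product and $\s$ for its unit sphere. For $q\in\hh$, let $L_q(h):=qh$ and $R_q(h):=hq$. For $I\in\s$, let $\cc_I:=\rr+\rr I$ and let $\pi_I^\perp$ be the orthogonal projection onto $\cc_I^\perp$. It commutes with $L_I$. The derivative in the direction $h$ is denoted by $\partial_h$. \emph{Smooth} means $\mathscr{C}^\infty$, a \emph{domain} is a non-empty connected open set, and a map is \emph{$\hh$-affine} if it has the form $x\mapsto xa+c$.

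A smooth function $g$ on an open subset of $\hh$ is \emph{slice regular} if, for each $I\in\s$, it satisfies $dg_q(I)=I\,dg_q(1)$ at the points $q$ of $\cc_I$. We need two facts. On a ball centred at $0$, or on $\hh$, the slice regular functions are the sums of the convergent series $\sum_nq^na_n$, see \cite{GS}. For such a function, $dg_q$ commutes with $L_I$ whenever $q\in\cc_I$, see \cite[Corollary 3.3]{GP}.

We also use a standard property of thin sets. Let $K$ be a closed subset of a domain $\OO\subset\hh$, and suppose that $K$ is contained in countably many smooth surfaces. Then $K$ has zero $2$-capacity \cite[\S4.7]{EG}. Consequently $\OO\setminus K$ is connected and has full measure, and
\begin{equation}\label{eq:cap}
\text{each $\chi\in\mathscr{C}^\infty_c(\OO)$ is a limit in $W^{1,2}$ of functions in $\mathscr{C}^\infty_c(\OO\setminus K)$ supported in $\operatorname{supp}\chi$.}
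\end{equation}

Noncommutativity enters our arguments through the following observation.

\begin{lemma}\label{lem:sym}
Let $E$ be a real subspace of $\hh$ with $\dim E\geq3$, and let $n:E\to\hh$ be $\rr$-linear. If one of the expressions $n(u)h$, $n(u)\bar h$, $h\,n(u)$ is symmetric in $(u,h)\in E\times E$, then $n=0$.
\end{lemma}
\begin{proof}
By conjugation, it is enough to treat $n(u)h$. Fix $u_0\in E\setminus\{0\}$. Symmetry gives $n(u)=n(u_0)uu_0^{-1}$, and then $n(u_0)uu_0^{-1}h=n(u_0)hu_0^{-1}u$. If $n(u_0)\neq0$, the elements of $u_0^{-1}E$ commute with each other. This is impossible when $\dim E\geq3$. Hence $n(u_0)=0$.
\end{proof}

For instance, if $df_x(h)=h\,a(x)$ on a domain, then $h\,\partial_ua$ is symmetric, so $f$ is $\hh$-affine. The next lemma solves the flat twistor equation for self-dual $2$-forms, a classical result which we prove in our notation.

\begin{lemma}\label{lem:flat}
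Let $v:\hh\to\im\hh$ be smooth. Suppose that for each $x$ there is $p(x)\in\hh$ such that $\partial_hv(x)=\im(hp(x))$ for all $h$. Then
\[
v(x)=c_0+\im(xp_0)+xc\bar x\qquad\text{for some $c_0,c\in\im\hh$ and $p_0\in\hh$.}
\]
\end{lemma}
\begin{proof}
The quaternion $p$ depends linearly on $dv$, so it is smooth. At a fixed point set $Q(u):=\partial_up$. Then $\im(hQ(u))$ is symmetric in $(u,h)$. Taking $h=1$ gives $Q(u)=uQ(1)+r(u)$, where $r$ is a real linear form with $r(1)=0$. Write $Q(1)=t+2c$ with $t\in\rr$ and $c\in\im\hh$. For $u,h\in\im\hh$, the symmetry reads
\[
2t\,h\times u+\big(4\langle h,c\rangle-r(h)\big)u-\big(4\langle u,c\rangle-r(u)\big)h=0 .
\]
Hence $t=0$ and $r(u)=4\langle u,c\rangle$, which means that $\partial_up=2c\bar u$. Now $(\partial_hc)\bar u$ is symmetric, so $c$ is constant by Lemma \ref{lem:sym}. Thus $p=p_0+2c\bar x$, and we conclude by integrating.
\end{proof}

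\section{The differential of a positive map}\label{sec:diff}

Each $\rr$-linear map $A:\hh\to\hh$ has a unique expression
\[
A(h)=ha+\sum_{m=1}^3e_mhb_m,\qquad a,b_1,b_2,b_3\in\hh .
\]
We attach to $A$ the tensor $B(A):=\sum_{m=1}^3e_m\otimes b_m\in\im\hh\otimes_\rr\hh$. By uniqueness of the expression, $A$ commutes with $L_I$ if and only if $B(A)\in I\otimes\hh$. If this holds and $B(A)\ne0$, then $I\in\s$ is determined up to sign.

\begin{proposition}\label{pro:algebra}
For an $\rr$-linear map $A:\hh\to\hh$, the following are equivalent:
\begin{enumerate}
\item $\det(A+R_a)\geq0$ for every $a\in\hh$.
\item $B(A)$ has rank at most one.
\item $A$ commutes with $L_I$ for some $I\in\s$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have just seen that {\it 2} and {\it 3} are equivalent. If {\it 3} holds, then $A+R_a$ is a complex linear endomorphism of $(\hh,L_I)$, and {\it 1} follows.

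Assume {\it 1}. The singular value decomposition gives $B(A)=\sum_{m=1}^3\lambda_mu_m\otimes w_m$, where $\lambda_m\in\rr$, $(u_m)$ is an orthonormal basis of $\im\hh$ and $(w_m)$ is an orthonormal triple in $\hh$. There is a rotation of $\hh$ sending each $w_m$ to $u_m$, and it has the form $w\mapsto pwq$ with $|p|=|q|=1$. The map $R_qAR_p$ still satisfies {\it 1}. It differs by a right multiplication from $D:=\sum_m\lambda_mL_{u_m}R_{u_m}$. Therefore $\det(D+t\,\mathrm{id})\geq0$ for all real $t$.

In the basis $(1,u_1,u_2,u_3)$ the map $D$ is diagonal, with entries
\[
-\sigma,\quad\sigma-2\lambda_1,\quad\sigma-2\lambda_2,\quad\sigma-2\lambda_3,\qquad\text{where }\sigma:=\lambda_1+\lambda_2+\lambda_3 .
\]
Since the characteristic polynomial does not change sign, these entries are equal in pairs. After renumbering, $\sigma=\lambda_1$ and $\lambda_2=\lambda_3$. Thus $\lambda_2=\lambda_3=0$.
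\end{proof}

Positivity is preserved by adding an $\hh$-affine map and by the substitutions $x\mapsto x_0+xp$. It is also preserved by the \emph{inversion} $\widetilde f(y):=yf(y^{-1})$. Indeed, with $x=y^{-1}$, we have $d\widetilde f_y(h)=hf(x)-y\,df_x(xhx)$. Consequently, for $v\in\im\hh$,
\begin{equation}\label{eq:inv}
\text{if $df_x$ commutes with $L_v$, then $d\widetilde f_y$ commutes with $L_{yv\bar y}$.}
\end{equation}

\begin{notation}
For a smooth map $f:\OO\to\hh$ we set $B_f(x):=B(df_x)$. We call $K_f:=\{B_f=0\}$ the \emph{quaternionic locus} of $f$, and we set $U_f:=\OO\setminus K_f$. We write $H(u,h):=\partial_u\partial_hf$ for the Hessian.
\end{notation}

Let $f\in\PP(\OO)$. On each ball contained in $U_f$ there are smooth maps $I$, $a$, $b$, with $I\in\s$ and $b\neq0$, such that
\begin{equation}\label{eq:df}
df(h)=ha+Ihb .
\end{equation}
The pair $(I,b)$ is unique up to sign.

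\begin{proposition}\label{pro:integrable}
On $U_f$ we have, for all $u,h\in\hh$,
\begin{align}
H(u,Ih)-IH(u,h)&=-2I(\partial_uI)hb,\label{eq:hess}\\
\partial_{Iu}I&=I\,\partial_uI.\label{eq:ocs}
\end{align}
\end{proposition}
\begin{proof}
Differentiating $df(Ih)=I\,df(h)$ in the direction $u$ gives
\begin{equation}\label{eq:hess0}
T(u,h):=H(u,Ih)-IH(u,h)=(\partial_uI)\,df(h)-df\big((\partial_uI)h\big).
\end{equation}
Since $\partial_uI$ anticommutes with $I$, \eqref{eq:df} turns this into \eqref{eq:hess}. The expression
\[
T(Iu,h)-IT(u,h)=H(Iu,Ih)-IH(Iu,h)-IH(u,Ih)-H(u,h)
\]
is symmetric in $(u,h)$. By \eqref{eq:hess} it equals $-2I\,n(u)hb$, where $n(u):=\partial_{Iu}I-I\partial_uI$. As $b\ne0$, Lemma \ref{lem:sym} gives $n=0$.
\end{proof}

Equation \eqref{eq:ocs} is the integrability condition for the almost complex structure $L_I$, see \cite[\S2]{SV}. Accordingly, we call a smooth $\s$-valued solution of \eqref{eq:ocs} an \emph{orthogonal complex structure}.

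By \eqref{eq:ocs}, $dI$ is a map $\hh\to\cc_I^\perp$ commuting with $L_I$. Such maps form a real vector space of dimension four, so $\partial_hI=\pi_I^\perp(hp)$ for a unique $p\in\hh$. Equivalently,
\begin{equation}\label{eq:theta}
\partial_hI=\im(hp)+\theta(h)I,\qquad\text{where}\quad\theta(h):=-\langle hp,I\rangle .
\end{equation}
Changing the sign of $I$ changes that of $p$. Hence $\theta$ is a well-defined smooth real $1$-form on all of $U_f$. Note that $|\theta|=|p|$.

\begin{proposition}\label{pro:lee}
On $U_f$ the form $\theta$ satisfies
\begin{equation}\label{eq:lee}
\sum_{m=0}^3d\theta(e_m,Je_m)=0\quad\text{for every $J\in\im\hh$},\qquad\text{and}\qquad\dv\theta=-|\theta|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Set $Q(u):=\partial_up-\theta(u)p$ and $\tau:=\sum_me_mQ(e_m)$. By \eqref{eq:theta}, the equality $\partial_u\partial_hI=\partial_h\partial_uI$ becomes
\[
\im\big(hQ(u)-uQ(h)\big)+d\theta(u,h)\,I=0 .
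\]
Take $u=e_m$ and $h=Je_m$, and sum over $m$. Since $L_J$ is skew-symmetric, $\sum_me_mQ(Je_m)=-J\tau$. We obtain
\[
2\im(J\tau)=-\Big(\sum_md\theta(e_m,Je_m)\Big)I .
\]
As a linear function of $J\in\im\hh$, the right-hand side has rank at most one, whereas the left-hand side has rank at least two unless $\tau=0$. So $\tau=0$, and the first identity follows.

The equation $\tau=0$ says that $\sum_me_m\partial_{e_m}p=\sum_m\theta(e_m)e_mp$. Therefore
\[
\dv\theta=-\sum_m\langle e_m\partial_{e_m}p,I\rangle-\sum_m\big\langle e_mp,\pi_I^\perp(e_mp)\big\rangle=|\theta|^2-2|p|^2=-|\theta|^2 .\qedhere
\]
\end{proof}

\begin{remark}
General integrability theorems for almost complex submanifolds of quaternionic manifolds can be found in \cite{AM}. The form $\theta$ is a constant multiple of the Lee form of $I$, and \eqref{eq:lee} is the flat case of known identities for anti-self-dual Hermitian surfaces, see \cite{Boyer,Pontecorvo}.
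\end{remark}

\section{A Schwarz lemma and the quaternionic locus}\label{sec:schwarz}

The coefficients in \eqref{eq:hess} may blow up near $K_f$. The next statement has no coefficients, so it holds on $K_f$ as well.

\begin{lemma}\label{lem:plane}
Let $f\in\PP(\OO)$. At each point of $\OO$ there exist $I\in\s$ and a unit vector $u$ such that
\[
df(Iu)=I\,df(u)\qquad\text{and}\qquad H(u,u)+H(Iu,Iu)=0 .
\]
If $f\neq0$ at that point, then $(\partial_u^2+\partial_{Iu}^2)\log|f|\geq0$ there.
\end{lemma}
\begin{proof}
At a point of $U_f$, take $I$ as in \eqref{eq:df} and $u$ in the kernel of $dI$. By \eqref{eq:ocs}, $Iu$ is also in this kernel. Using \eqref{eq:hess} twice, we get $H(Iu,Iu)=IH(Iu,u)=-H(u,u)$. Since the pairs $(I,u)$ range over a compact set, the assertion extends to the closure of $U_f$. Near any other point, $f$ is $\hh$-affine and every pair $(I,u)$ works.

Finally, set $w:=df(u)$. Then
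\[
(\partial_u^2+\partial_{Iu}^2)\log|f|=\frac{2}{|f|^4}\Big(|f|^2|w|^2-\langle f,w\rangle^2-\langle f,Iw\rangle^2\Big),
\]
which is non-negative because $w$ and $Iw$ are orthogonal and have the same length.
\end{proof}

\begin{theorem}\label{thm:schwarz}
Let $f$ be a positive map on a neighborhood of the ball $\{|x|\leq R\}$. Suppose that $f(x)=O(|x|^m)$ as $x\to0$, with $m\geq2$. Then
\[
|f(x)|\leq\frac{|x|^m}{R^m}\,\max_{|x'|=R}|f(x')|\qquad\text{for $|x|\leq R$.}
\]
\end{theorem}
\begin{proof}
Fix $\kappa\in(1,m)$. For $|y|\geq1/R$ and $x=y^{-1}$, define
\[
\psi(y):=\log|\widetilde f(y)|+(\kappa-1)\log|y|=\log\frac{|f(x)|}{|x|^\kappa}.
\]
The function $\psi$ is upper semicontinuous and tends to $-\infty$ as $y\to\infty$. By \eqref{eq:inv}, $\widetilde f$ is positive. At a point where $\widetilde f\neq0$, take the pair $(I,u)$ that Lemma \ref{lem:plane} provides for $\widetilde f$. The last formula in the proof of that lemma also applies to the identity map. Hence $(\partial_u^2+\partial_{Iu}^2)\psi\geq0$ at this point.

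It follows that, for $\varepsilon>0$, the function $\psi+\varepsilon|y|^2$ has no finite local maximum in $\{|y|>1/R\}$. So its maximum on a shell $\{1/R\leq|y|\leq R'\}$ is attained on the boundary. Let $\varepsilon\to0$, then $R'\to\infty$, and finally $\kappa\to m$.
\end{proof}

\begin{corollary}\label{cor:ucp}
Let $\OO$ be a domain and let $f\in\PP(\OO)$. If $B_f$ vanishes to infinite order at one point, then $f$ is $\hh$-affine.
\end{corollary}
\begin{proof}
The set of points where $B_f$ vanishes to infinite order is closed. At such a point, each homogeneous term $g$ of the Taylor series of $f$ has $B_g=0$, so it is $\hh$-affine. Thus $f$ minus an $\hh$-affine map vanishes there to infinite order. Letting $m\to\infty$ in Theorem \ref{thm:schwarz}, we see that this difference vanishes on a ball. The set is therefore also open, and $B_f\equiv0$.
\end{proof}

\begin{proposition}\label{pro:K}
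Let $\OO$ be a domain and let $f\in\PP(\OO)$ be not $\hh$-affine. Then $K_f$ is contained in a countable union of smooth surfaces.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:ucp}, $K_f=\bigcup_{m\geq1}K_m$, where $K_m$ is the set on which $B_f$ vanishes to order exactly $m$. It suffices to show that $K_m$ lies in a smooth surface near each of its points. We may assume that the point is $0$.

Let $g$ be the homogeneous term of degree $m+1$ in the Taylor series of $f$ at $0$. Then $B_g(x)=\lim_{r\to0}r^{-m}B_f(rx)$. Thus $B_g\not\equiv0$, and $B_g$ has rank at most one at each point. By Proposition \ref{pro:algebra}, $dg_x$ is complex linear for some complex structure, so it has even rank for every $x$.

The derivatives of order $m-1$ of the components of $B_f$ vanish on $K_m$. If two of them have independent differentials at $0$, we are done. Otherwise all these differentials are multiples of one non-zero real linear form $\ell$. Then $\partial_uB_g\equiv0$ for $u\in E:=\ker\ell$. This means that, at each point, $\partial_h\partial_ug=h\,n(u)$ for all $h\in\hh$ and $u\in E$, where $n:E\to\hh$ is linear. Lemma \ref{lem:sym} gives $n=0$. Hence $\partial_ug$ is constant, and so it is zero by homogeneity. It follows that $g=\ell^{m+1}c$ with $c\in\hh\setminus\{0\}$. But then $dg_x$ has rank one whenever $\ell(x)\ne0$, a contradiction.
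\end{proof}

\begin{example}
The dimension in Proposition \ref{pro:K} cannot be lowered. The map $f(z+wj)=z^2+w^2j$, with $z,w\in\cc_i$, is holomorphic for $L_i$, and $K_f$ is the plane $\{w=\bar z\}$.
\end{example}

\section{The local structure of a positive map}\label{sec:local}

We now replace $\pm I$, which is defined only on $U_f$, by a real analytic field defined everywhere. For a slice regular function, this field is $\im(x)$.

\begin{proposition}\label{pro:axis}
Let $\OO$ be a convex domain and let $f\in\PP(\OO)$ be not $\hh$-affine. Then there exist a real analytic $1$-form $\theta_0$ on $\OO$ and real analytic maps $v:\OO\to\im\hh$ and $p:\OO\to\hh$ with the following properties:
\begin{enumerate}
\item $\partial_hv=\im(hp)+\theta_0(h)v$ for all $h\in\hh$.
\item The $2$-jet of $v$ vanishes nowhere, and $v\ne0$ on $U_f$.
\item $df_x$ commutes with $L_{v(x)}$ for every $x\in\OO$.
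\end{enumerate}
If $\OO=\hh$, one can take $\theta_0=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: $d\theta$ extends across $K_f$.} For $\chi\in\mathscr{C}^\infty_c(U_f)$, the second identity in \eqref{eq:lee} gives $\int\chi^2|\theta|^2=2\int\chi\langle d\chi,\theta\rangle$. Hence
\begin{equation}\label{eq:hardy}
\int\chi^2|\theta|^2\leq4\int|d\chi|^2 .
\end{equation}
By Proposition \ref{pro:K}, \eqref{eq:cap} and Fatou's lemma, \eqref{eq:hardy} holds for every $\chi\in\mathscr{C}^\infty_c(\OO)$. In particular $\theta\in L^2_{\mathrm{loc}}(\OO)$. Let $F:=d\theta$ in the sense of distributions on $\OO$.

The first identity in \eqref{eq:lee} is a first order linear equation for $\theta$ with constant coefficients. Its weak form is continuous in the test function for the $W^{1,2}$ norm, so by \eqref{eq:cap} it holds on all of $\OO$. It says that $F$ is orthogonal to the K\"ahler forms of $L_i$, $L_j$, $L_k$, which span the self-dual $2$-forms. Thus $*F=-F$. Since $F$ is closed, it is also coclosed. By Weyl's lemma, its coefficients are harmonic functions. The radial homotopy formula then gives a real analytic $1$-form $\theta_0$ on $\OO$ with $d\theta_0=F$.

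Suppose that $\OO=\hh$. By \eqref{eq:hardy}, the integral of $|\theta|^2$ over any ball of radius $R$ is at most $CR^2$, where $C$ is an absolute constant. The harmonic form $F$ equals its convolution with a radial mollifier of radius $R$. Moving the derivative onto the mollifier, we obtain
\[
|F(x)|\leq C'R^{-5}\int_{|x'-x|<R}|\theta|\leq C''R^{-2}.
\]
Letting $R\to\infty$ gives $F=0$, and in this case we choose $\theta_0=0$.

\emph{Step 2: local solutions.} On a ball $V\subset U_f$ we can write $\theta-\theta_0=d\sigma$. By \eqref{eq:theta}, the nowhere vanishing map $v_V:=e^{-\sigma}I$ solves the equation in {\it 1}. On the intersection of two such balls, the two solutions differ by a non-zero constant factor.

\emph{Step 3: continuation.} We follow the classical argument for extending Killing fields \cite{Nomizu}. Let $\Pi$ be the quotient map of $\operatorname{Hom}_\rr(\hh,\im\hh)$ by the subspace of the maps $h\mapsto\im(hp)$. The equation in {\it 1} is equivalent to the linear system
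\begin{equation}\label{eq:system}
\Pi(dv-\theta_0\otimes v)=0,
\end{equation}
and $p$ is determined linearly by $dv-\theta_0\otimes v$. Differentiate \eqref{eq:system} twice. The terms of highest order are given by a constant linear map applied to the third derivatives of $v$. This linear map is injective, because by Lemma \ref{lem:flat} the system $\Pi(dv)=0$ has no non-zero homogeneous cubic solution. So the third derivatives of any solution are linear combinations of its derivatives of order at most two, with fixed real analytic coefficients. In other words, the $2$-jet $Y$ of any solution satisfies
\begin{equation}\label{eq:jet}
dY=\mathcal{A}\,Y,
\end{equation}
where $\mathcal{A}$ is a matrix of real analytic $1$-forms on $\OO$. In particular, a solution on a domain is determined by its $2$-jet at one point.

Fix a ball $V_1\subset U_f$ with centre $x_1$. Solve \eqref{eq:jet} along the segments issuing from $x_1$, taking the $2$-jet of $v_{V_1}$ as initial value. The result is a real analytic map on $\OO$ which equals the $2$-jet of $v_{V_1}$ on $V_1$. Let $v$ be its component of order zero. Then $v$ solves \eqref{eq:system} on $V_1$, and hence on $\OO$ by analytic continuation. As $v\not\equiv0$, its $2$-jet vanishes nowhere.

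Since $U_f$ is connected, any ball $V\subset U_f$ can be joined to $V_1$ by a chain of overlapping balls in $U_f$. By Step 2 and uniqueness, $v$ is a non-zero constant multiple of $v_V$ on $V$. This proves {\it 2}. It also proves {\it 3} on $U_f$, and thus on $\OO$ by density.
\end{proof}

\begin{lemma}\label{lem:zeros}
The map $v$ of Proposition \ref{pro:axis} is a submersion at each of its zeros.
\end{lemma}
\begin{proof}
Assume that $v(0)=0$. Then $dv_0(h)=\im(hp(0))$, which is onto $\im\hh$ unless $p(0)=0$. Suppose that $p(0)=0$. The quadratic Taylor term of $v$ is then non-zero and solves the equation of Lemma \ref{lem:flat}. So it equals $xc\bar x$ with $c\neq0$.

The point $0$ belongs to $K_f$. By Corollary \ref{cor:ucp}, after subtracting an $\hh$-affine map we have $f=g+O(|x|^{m+1})$, where $g\neq0$ is a homogeneous polynomial of degree $m\geq2$. Taking the terms of lowest order in point {\it 3} of Proposition \ref{pro:axis}, we find that $dg_x$ commutes with $L_{xc\bar x}$. By \eqref{eq:inv}, $d\widetilde g$ commutes with $L_c$. Thus $\widetilde g$ is a non-zero holomorphic map on $\hh\setminus\{0\}\simeq\cc^2\setminus\{0\}$, homogeneous of degree $1-m<0$. This contradicts Hartogs' extension theorem.
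\end{proof}

\begin{theorem}\label{thm:local}
Let $\OO$ be a domain and let $f:\OO\to\hh$ be smooth. Then $f$ is positive if and only if each point $x_0\in\OO$ has a neighborhood $V$ on which one of the following holds:
\begin{enumerate}
\item There is an orthogonal complex structure $I:V\to\s$ such that $df_x$ commutes with $L_{I(x)}$ for all $x\in V$.
\item $f=g\circ\varphi^{-1}$, where $g$ and $\varphi$ are slice regular on a ball centred at $0$, and $\varphi$ is a diffeomorphism of this ball onto $V$ with $\varphi(0)=x_0$.
\end{enumerate}
In this case $f$ is real analytic. Moreover, the set $\Gamma_f$ of points near which {\it 1} fails is either empty or a closed real analytic submanifold of $\OO$ of dimension one.
\end{theorem}
\begin{proof}
In both situations $df_x$ commutes with some $L_I$, so $f$ is positive. Conversely, let $f$ be positive. We may assume that $f$ is not $\hh$-affine. By Corollary \ref{cor:ucp} it is then not $\hh$-affine on any ball, so we may also assume that $\OO$ is a ball. Let $v$ be given by Proposition \ref{pro:axis}, and set $\Gamma:=\{v=0\}$. By Lemma \ref{lem:zeros}, $\Gamma$ is empty or a real analytic curve without singularities.

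On $\OO\setminus\Gamma$, the map $I:=v/|v|$ is real analytic. It satisfies \eqref{eq:ocs} on $U_f$, hence everywhere on $\OO\setminus\Gamma$, and {\it 1} holds. Formula \eqref{eq:hess0} is valid on $\OO\setminus\Gamma$. Take $u=h=e_m$ in it and sum over $m$. Since $\sum_mH(e_m,Ie_m)=0$, we get
\[
-I\,\Delta f=\sum_{m=0}^3\Big((\partial_{e_m}I)\,df(e_m)-df\big((\partial_{e_m}I)e_m\big)\Big).
\]
This is a linear elliptic system with real analytic coefficients, so $f$ is real analytic on $\OO\setminus\Gamma$.

Now let $x_0\in\Gamma$. Since $v$ is a submersion at $x_0$, the line $\rr v(x)$ has no limit as $x\to x_0$ in $U_f$. Hence {\it 1} fails near $x_0$, and $\Gamma_f=\Gamma$. Parametrize $\Gamma$ near $x_0$ by a convergent series $\sum_nt^n\gamma_n$ in a real variable $t$, with $\gamma_0=x_0$ and $\gamma_1\neq0$. Define
\[
\varphi(q):=\sum_{n\geq0}q^n\gamma_n .
\]
As $d\varphi_0=R_{\gamma_1}$, the map $\varphi$ is a diffeomorphism of a small ball centred at $0$ onto a neighborhood of $x_0$. We can choose the ball so that $\varphi^{-1}(\Gamma)$ is its real diameter.

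Fix $J\in\s$ and set $N(\alpha,\beta):=\pi_J^\perp\big(v(\varphi(\alpha+J\beta))\big)$. Write $w:=\frac{\partial}{\partial\alpha}\varphi(\alpha+J\beta)$, so that $\frac{\partial}{\partial\beta}\varphi(\alpha+J\beta)=Jw$. Point {\it 1} of Proposition \ref{pro:axis} gives
\[
\frac{\partial N}{\partial\alpha}=\pi_J^\perp(wp)+\theta_0(w)N,\qquad\frac{\partial N}{\partial\beta}=J\pi_J^\perp(wp)+\theta_0(Jw)N,
\]
and therefore
\[
\frac{\partial N}{\partial\beta}=J\frac{\partial N}{\partial\alpha}+\big(\theta_0(Jw)-J\theta_0(w)\big)N .
\]
We have $N=0$ for $\beta=0$. By induction, all derivatives of $N$ vanish for $\beta=0$. Since $N$ is real analytic, $N\equiv0$.

So, for $q\in\cc_J\setminus\rr$, the vector $v(\varphi(q))$ is a non-zero real multiple of $J$. Both $df_{\varphi(q)}$ and $d\varphi_q$ then commute with $L_J$. The same holds for the differential of $g:=f\circ\varphi$, and by continuity it also holds at real points. Thus $g$ is slice regular. This proves {\it 2}, and shows that $f$ is real analytic near $\Gamma$.
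\end{proof}

\begin{remark}\label{rem:twistor}
The maps in case {\it 1} can be written down explicitly. Identify $\hh=\cc_i\oplus\cc_ij$ with $\cc^2$, where $\cc=\cc_i$ acts on the left. Each $J\in\s$ equals $s^{-1}is$ for a quaternion $s\neq0$, which is unique up to a complex factor. This identifies $\s$ with $\cc\pp^1$. A variation $\delta s$ produces $\delta J=s^{-1}[i,\delta s\,s^{-1}]s$, so the variation $i\,\delta s$ produces $J\,\delta J$. Hence \eqref{eq:ocs} says that locally $I=s^{-1}is$ with $\partial_{Iu}s=i\,\partial_us$. For $W:=sf$ we obtain
\[
\partial_{Iu}W-i\,\partial_uW=s\big(df(Iu)-I\,df(u)\big).
\]
The maps in case {\it 1} are therefore, locally, exactly the maps $s^{-1}W$ with $W:(V,L_I)\to\cc^2$ holomorphic.
\end{remark}

\begin{example}\label{ex:curve}
Every germ of a non-singular real analytic curve occurs as some $\Gamma_f$. Construct $\varphi$ from the curve as in the proof above, and take $f(x):=(\varphi^{-1}(x))^2$. This map is positive. It is not $\hh$-affine, since it is non-constant and $df_{x_0}=0$. On the dense set $U_f$ we have $I(\varphi(q))=\pm\im(q)/|\im(q)|$, so $\Gamma_f$ is the given curve.
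\end{example}

\section{Entire positive maps}\label{sec:entire}

The freedom seen in Remark \ref{rem:twistor} and Example \ref{ex:curve} disappears when $\OO=\hh$.

\begin{theorem}\label{thm:main}
Let $f:\hh\to\hh$ be smooth. Then $x\mapsto f(x)+xa$ is orientation-preserving for every $a\in\hh$ if and only if one of the following holds:
\begin{enumerate}
\item There is $I\in\s$ such that $f$ is a holomorphic map of $(\hh,L_I)\simeq\cc^2$ into itself.
\item There are $x_0\in\hh$, $p\in\hh\setminus\{0\}$ and an entire slice regular function $g(q)=\sum_nq^na_n$ such that $f(x)=g\big((x-x_0)p\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both kinds of maps are positive by Proposition \ref{pro:algebra}. Conversely, let $f$ be positive. If $f$ is $\hh$-affine, then {\it 1} and {\it 2} both hold. Assume that it is not. By Proposition \ref{pro:axis} and Lemma \ref{lem:flat}, $df_x$ commutes with $L_{v(x)}$ for all $x$, where
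\[
v(x)=c_0+\im(xp)+xc\bar x
\]
has constant coefficients and does not vanish on $U_f$.

Suppose first that $c=0$. If $p=0$, then {\it 1} holds with $I=c_0/|c_0|$. If $p\neq0$, then $v(x)=\im((x-x_0)p)$ with $x_0:=-c_0p^{-1}$. Set $g(q):=f(x_0+qp^{-1})$. Then $dg_q$ commutes with $L_{\im(q)}$. Hence $g$ is slice regular on $\hh\setminus\rr$, and on $\hh$ by continuity. This gives {\it 2}.

It remains to exclude the case $c\neq0$. Choose $x_1$ with $2c\bar x_1=p$. Then $v(x)$ differs by a constant from $(x+x_1)c\,\overline{(x+x_1)}$. Since $x\mapsto xc\bar x$ maps $\hh$ onto $\im\hh$, the field $v$ has a zero. After a translation, which changes $p$ but not $c$, we may assume that $v(x)=\im(xp)+xc\bar x$. Then $0\in K_f$. Subtracting an $\hh$-affine map, we may also assume that $f(x)=O(|x|^2)$ as $x\to0$.

By \eqref{eq:inv}, for $y\ne0$ the differential $d\widetilde f_y$ commutes with left multiplication by
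\[
y\,v(y^{-1})\,\bar y=c-\im(y\bar p).
\]
We claim that $\widetilde f$ is bounded near $0$. If $p=0$, this follows from Hartogs' theorem. If $p\neq0$, set $q:=c-y\bar p$ and write $\widetilde f(y)=G(q)$. As above, $G$ is slice regular on $\hh\setminus\{c\}$. Near $q=0$ it is the sum of a series $\sum_nq^na_n$. The point $c$ is not real, so some plane $\cc_J$ avoids it. The restriction of $G$ to this plane is entire, and therefore the series converges on all of $\hh$. By the identity principle on each connected set $\cc_J\setminus\{c\}$, its sum equals $G$ on $\hh\setminus\{c\}$. Thus $G$ is bounded near $c$, and the claim follows.

Consequently $f(x)=x\widetilde f(x^{-1})=O(|x|)$ as $x\to\infty$. Theorem \ref{thm:schwarz} with $m=2$ gives $|f(x)|\leq C|x|^2/R$ for all large $R$, with $C$ independent of $R$. Hence $f\equiv0$, a contradiction.
\end{proof}

The maps in case {\it 1} are harmonic. So every entire positive map that is not harmonic is slice regular in a suitable variable.

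\begin{example}
It is not enough to let $a$ range over a complex plane. The map $f(x)=ix+jxi$ commutes with $R_i$, so $f(x)+xa$ is orientation-preserving for all $a\in\cc_i$. However, $B_f=i\otimes1+j\otimes i$ has rank two, and $f$ is of neither of the two kinds in Theorem \ref{thm:main}.
\end{example}

We can now determine which linear function theories on $\hh$ contain the linear polynomials and preserve orientation.

\begin{theorem}\label{thm:linear}
Let $\FF$ be a real vector space of smooth orientation-preserving maps $\hh\to\hh$ which contains $x\mapsto xa$ for every $a\in\hh$. If $\dim\FF>15$, then one of the following holds:
\begin{enumerate}
\item There is $I\in\s$ such that all elements of $\FF$ are holomorphic for $L_I$.
\item There are $x_0\in\hh$ and $p\neq0$ such that all elements of $\FF$ are slice regular functions of $(x-x_0)p$.
\end{enumerate}
\end{theorem}
\begin{proof}
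Let $\mathcal{V}$ be the $7$-dimensional space of the fields $c_0+\im(xp)$, with $c_0\in\im\hh$ and $p\in\hh$. Every $f\in\FF$ is positive. If $f$ is not $\hh$-affine, the proof of Theorem \ref{thm:main} provides a non-zero $v_f\in\mathcal{V}$ such that $df$ commutes with $L_{v_f}$. The zero set of $v_f$ is empty or a line, and outside it we can write $B_f=v_f\otimes\beta_f$ with $\beta_f$ smooth.

We first show that $\beta:=\beta_f$ satisfies Fueter's equation
\begin{equation}\label{eq:fueter}
\sum_{m=0}^3e_m\,\partial_{e_m}\beta=0 .
\end{equation}
Fix a point where $v:=v_f$ is non-zero, and a constant $J\in\s$ with $[v,J]\neq0$ at this point. We have
\[
T(u,h):=H(u,Jh)-JH(u,h)=[up,J]\,h\beta+[v,J]\,h\,\partial_u\beta .
\]
As in the proof of Proposition \ref{pro:integrable}, $T(Ju,h)-JT(u,h)$ is symmetric in $(u,h)$. Since $[Jup,J]=J[up,J]$ and $J$ anticommutes with $[v,J]$, this expression equals $[v,J]\,(h\,\partial_{Ju}\beta+Jh\,\partial_u\beta)$. Take $u=1$ and $h=J'$, where $J'\in\s$ is orthogonal to $J$. The symmetry gives
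\[
J'\partial_J\beta+JJ'\partial_1\beta=\partial_{JJ'}\beta+J\partial_{J'}\beta .
\]
After multiplication on the left by $-JJ'$, this is \eqref{eq:fueter} written in the orthonormal basis $(1,J,J',JJ')$. The left-hand side of \eqref{eq:fueter} does not depend on the choice of an orthonormal basis, so \eqref{eq:fueter} is proved.

If all the fields $v_f$ are constant multiples of one of them, then {\it 1} or {\it 2} holds. Suppose instead that $v_f$ and $v_g$ are linearly independent for some $f,g\in\FF$. Then the polynomial $v_f\times v_g$ is not identically zero. This is clear if both fields are constant. If $v_f$, say, is not constant, its components are coprime polynomials of degree one, and $v_f\times v_g\equiv0$ would make $v_g$ a constant multiple of $v_f$. So there is a ball $V$ on which $v_f\times v_g$, $\beta_f$ and $\beta_g$ do not vanish.

For $x\in V$, the tensors $B_F(x)$ with $F\in\FF$ form a vector space whose elements have rank at most one. The elements of such a space have a common left factor or a common right factor. The first possibility is excluded by the choice of $V$. Hence, if $F\in\FF$ is not $\hh$-affine, then $\beta_F=t\beta_f$ on the connected set $V\setminus\{v_F=0\}$, for a smooth real function $t$. By \eqref{eq:fueter}, $\big(\sum_me_m\partial_{e_m}t\big)\beta_f=0$, so $t$ is constant.

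Thus for every $F\in\FF$ there is a unique $w_F\in\mathcal{V}$ such that $B_F=w_F\otimes\beta_f$ on $V$. The map $F\mapsto w_F$ is linear. By Corollary \ref{cor:ucp}, its kernel consists of $\hh$-affine maps. Therefore $\dim\FF\leq7+8=15$.
\end{proof}

\begin{example}
The bound $15$ is sharp. The conformal vector fields $f(x)=xpx+qx+xa+c$ form a real vector space of dimension $15$, and $B_f=\im(xp+q)\otimes1$. So all of them are orientation-preserving. The space contains $x^2$ and $ix$. The first map is not holomorphic for any $L_I$, and the second is not slice regular in any variable $(x-x_0)p$.
\end{example}

\section{A quaternionic Chow theorem}\label{sec:chow}

Positivity has a projective formulation. Let $\hh\pp^n$ and $\cc\pp^{2n+1}$ be the quotients of $\hh^{n+1}\setminus\{0\}$ by left multiplication by the non-zero elements of $\hh$ and of $\cc=\cc_i$, respectively. Let $\pi:\cc\pp^{2n+1}\to\hh\pp^n$ be the twistor projection. Its fibers are projective lines. Each $\zeta\in\cc\pp^{2n+1}$ induces a complex structure on the tangent space of $\hh\pp^n$ at $\pi(\zeta)$. In the affine chart $\{[1:X]:X\in\hh^n\}$, the point $\zeta=[s(1,X)]$ induces $L_J$ with $J=s^{-1}is$.

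In such a chart, a quaternionic hyperplane is the zero set of a function $c_0+\sum_rX_rc_r$. Let $M$ be an oriented $4$-dimensional submanifold of $\hh\pp^n$. A transverse intersection of $M$ with the hyperplane is \emph{positive} if the restriction of this function to $M$ has positive Jacobian determinant at the intersection point. The notion does not depend on the choices made, because left and right multiplications preserve the orientation of $\hh$.

\begin{theorem}\label{thm:chow}
Let $M\subset\hh\pp^n$, $n\geq2$, be a compact connected oriented smooth submanifold of dimension four, without boundary. Suppose that all transverse intersections of $M$ with quaternionic hyperplanes are positive. Then either $M$ is a quaternionic line, or there exist a smooth complex algebraic surface $S\subset\cc\pp^{2n+1}$, possibly disconnected, and a finite union $\Gamma\subset M$ of disjoint real analytic closed curves, possibly empty, with the following properties:
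\begin{enumerate}
\item $\pi(S)=M$, and $\pi:S\to M$ is a two-sheeted covering over $M\setminus\Gamma$.
\item $S$ contains $\pi^{-1}(\Gamma)$. Near each point of $\Gamma$, the manifold $M$ is parametrized by a slice regular map $q\mapsto\big[\sum_mq^mA_m\big]$, with $A_m\in\hh^{n+1}$, which sends the real points to $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first write $M$ locally as a graph. Let $E\subset\hh^n$ be a tangent space of $M$ in an affine chart. Among the restrictions to $E$ of the maps $X\mapsto\sum_rX_rc_r$, choose one, $\mu$, of maximal rank. By maximality, any other such restriction $\nu$ maps $\ker\mu$ into $\mu(E)$. This applies to $R_q\nu$ for every $q\in\hh$. If $\mu(E)\neq\hh$, it follows that every $\nu$ vanishes on $\ker\mu\neq\{0\}$, which is absurd. So $\mu$ is an isomorphism. After a projective change of coordinates, $M$ is therefore locally of the form
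\[
\{[1:x:f_2(x):\dots:f_n(x)]:x\in V\},
\]
where $V$ is a ball in $\hh$. The hyperplanes on which $x$ is constant show that $x$ is an oriented coordinate on $M$. The hypothesis now says that $\sum_rf_rc_r\in\PP(V)$ for all $c_2,\dots,c_n\in\hh$.

By Corollary \ref{cor:ucp}, the set of points near which $M$ lies in a quaternionic line is open and closed. If it is not empty, $M$ is a line. Assume that it is empty. Then in each chart one component, say $f_2$, is not $\hh$-affine. Let $v$ be the field that Proposition \ref{pro:axis} associates with $f_2$. At a point of $U_{f_2}$, write $B_{f_2}=v\otimes b$ and $B_{f_r}=v'\otimes b'$. The tensor $v\otimes b+v'\otimes b'c$ has rank at most one for every $c\in\hh$. So either $B_{f_r}=0$ or $v'\in\rr v$. By density, every $df_r$ commutes with $L_v$ on all of $V$.

Consider the points $\zeta\in\pi^{-1}(M)$ such that the tangent space of $M$ at $\pi(\zeta)$ is invariant under the complex structure induced by $\zeta$, but is not a quaternionic subspace. Let $S$ be the closure of this set. It is compact. In a chart as above, identify $\pi^{-1}(M)$ with $V\times\s$, and let
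\[
S_V:=\{(x,J)\in V\times\s:v(x)\in\rr J\}.
\]
By Lemma \ref{lem:zeros}, $S_V$ is a smooth $4$-dimensional submanifold, and its part over $U_{f_2}$ is dense in it. Moreover, $v$ takes all directions near each of its zeros, so the tangent space of $M$ is quaternionic at these zeros. It follows that $S$ coincides with $S_V$ over $V$.

Where $v\neq0$, the manifold $S$ consists of the two sheets
\[
x\longmapsto\big[s(x)\,(1,x,f_2(x),\dots,f_n(x))\big],\qquad s^{-1}is=\pm v/|v| .
\]
By Remark \ref{rem:twistor}, these maps are holomorphic for $\pm L_{v/|v|}$. Hence the tangent spaces of $S$ are complex on a dense set, and so everywhere. Thus $S$ is a compact complex submanifold of $\cc\pp^{2n+1}$, and it is algebraic by Chow's theorem \cite{Chow}.

Let $\Gamma$ be the set of points whose whole fiber lies in $S$. Locally $\Gamma=\{v=0\}$, and the maps $f_r$ are real analytic by Theorem \ref{thm:local}. So $\Gamma$ is a compact real analytic manifold of dimension one, and {\it 1} holds. Finally, the map $\varphi$ in the proof of Theorem \ref{thm:local} depends only on $v$. That proof shows that all the functions $f_r\circ\varphi$ are slice regular, which gives {\it 2}.
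\end{proof}

\begin{examples}
Both possibilities for $\Gamma$ occur. A connected smooth complex surface in $\cc\pp^n\subset\hh\pp^n$, with its complex orientation, satisfies the hypothesis of Theorem \ref{thm:chow} and has $\Gamma=\emptyset$. The closure of $\{[1:q:\dots:q^n]:q\in\hh\}$ is an embedded $4$-sphere. It satisfies the hypothesis by the theorem of Ghiloni and Perotti, and $\Gamma$ is the circle corresponding to $q\in\rr\cup\{\infty\}$.
\end{examples}

\end{document}
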